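\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\OO}{\mathcal O}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title[A \v Cech proof for canonical foliations]{A \v Cech proof of the Danilov--Jurkiewicz formula for canonical foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximal torus action, canonical foliation, basic cohomology, basic Dolbeault cohomology, \v Cech complex}
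\subjclass[2020]{Primary 14M25; Secondary 32M05, 57R30}

\begin{abstract}
We give a short computation of the basic cohomology algebra and the basic Dolbeault cohomology of a compact complex manifold with a maximal torus action. Both are read off from one finite dimensional \v Cech complex attached to the fan. No transverse K\"ahler form is needed.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a complete nonsingular toric variety is determined by its fan. By the theorem of Danilov and Jurkiewicz, it is the Stanley--Reisner ring modulo an ideal of linear forms. Moreover, the Hodge numbers vanish off the diagonal \cite{Danilov}. Ishida \cite{Ishida-towards} extended both facts to a class of foliated manifolds whose fans need not be rational.

Let a compact torus $G$ act effectively by biholomorphisms on a compact connected complex manifold $M$. The action is \emph{maximal} if $\dim G+\dim G_x=\dim_\R M$ for some $x\in M$. Regard the Lie algebra $\g$ of $G$ as a real space of holomorphic vector fields. Its largest complex subspace generates the \emph{canonical foliation} of $M$. For a complete nonsingular toric variety the leaves are points. Further examples are complex tori, diagonal Hopf manifolds, LVMB manifolds and complex moment-angle manifolds.

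We give new proofs of the two main theorems of \cite{Ishida-towards} on the cohomology of this foliation, Theorems 7.3 and 8.1 there.
\begin{enumerate}
\item The basic cohomology algebra $H_B^*(M)$ is given by the formula of Danilov and Jurkiewicz (Theorem \ref{thm:DJ}).
\item The basic Dolbeault cohomology $H_B^{p,q}(M)$ is zero for $p\ne q$ and is $H_B^{2p}(M)\otimes\C$ for $p=q$ (Theorem \ref{thm:Dolbeault}).
\end{enumerate}
Ishida assumes that the foliation is transverse K\"ahler, and we do not. The remaining main result of \cite{Ishida-towards} is a classification by marked fans. We do not use it, and we show at the end that one of its implications fails as stated.

Battaglia and Zaffran \cite{BZ} computed the basic Betti numbers of LVMB manifolds with shellable fans and raised the questions answered by (1) and (2). Ishida's proofs use moment maps, Morse--Bott theory, equivariant cohomology, localization and transverse Hodge theory; see also \cite{LY}. Ishida, Krutowski and Panov \cite{IKP} removed the K\"ahler assumption from (1). They reduce to moment-angle manifolds and combine the formality of the Cartan model, the Eilenberg--Moore spectral sequence and the Cohen--Macaulay property of the Stanley--Reisner ring. Krutowski and Panov \cite{KP} removed the assumption from (2). They reduce to the K\"ahler case by foliated blow-ups and transverse Serre duality.

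None of these tools is needed here. We cover $M$ by its toric charts. On the chart of a cone $\sigma$, the basic cohomology is the exterior algebra $\bigwedge\sigma^\perp$. These algebras form a \v Cech complex, graded by exterior degree $p$ and \v Cech degree $q$. A Koszul resolution shows that its cohomology vanishes for $q>p$ and is the required ring for $q=p$. Completeness of the fan gives the vanishing for $q<p$, and (1) follows. The same vanishing lemma disposes of the nonconstant terms in the Laurent series of basic holomorphic forms, and (2) follows. Apart from the quotient description of $M$, which defines the fan, we use only elementary homological algebra, the nerve theorem, and the de Rham and Dolbeault cohomology of $\C^k\times(\C^*)^{n-k}$.

The ingredients come from ordinary toric geometry. The \v Cech complex of the algebras $\bigwedge\sigma^\perp$ and the description of forms character by character are Danilov's \cite[\S\S4, 12]{Danilov}; compare \cite{Mavlyutov}, and \cite{AP} for a tropical version. Testing a character against a half space goes back to Demazure \cite{Demazure}. Koszul models appear in \cite{BP,Franz}. The case $u=0$ of Lemma \ref{lem:vanishing} plays the role of Reisner's theorem \cite{Reisner} and likewise rests on the topology of links. The cover and its basic partitions of unity were used in \cite{BZ}, along a shelling. Our contribution is to combine these ideas into one direct argument for all canonical foliations.

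Section \ref{sec:prelim} fixes notation. Section \ref{sec:cech} reduces both problems to \v Cech complexes and proves the vanishing lemma. Sections \ref{sec:DJ} and \ref{sec:Dolbeault} prove (1) and (2). Section \ref{sec:remark}, which is independent of the proofs, concerns the classification.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal torus actions and canonical foliations}
Let $M$ and $G$ be as above, with the action maximal. The structure theorem of \cite{Ishida-maximal} provides a fan $\Delta$ in $\g$, nonsingular for the lattice $\ker\exp_G$, and a complex subspace $\h\subset\g^\C$ with the following properties.
\begin{enumerate}
\item The map $\operatorname{Re}\colon\h\to\g$ is injective. Put $\h'=\operatorname{Re}\h$ and $V=\g/\h'$.
\item The projection $\g\to V$ maps the cones of $\Delta$ bijectively to the cones of a complete simplicial fan $\Sigma$, preserving dimensions.
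\item The group $H=\exp\h\subset G^\C$ acts freely and properly on the toric variety $X$ of $\Delta$, and $M$ is equivariantly biholomorphic to $X/H$.
\end{enumerate}
The leaves of the canonical foliation are the orbits of $\exp\h'\subset G$. A form is \emph{basic} if its contractions and Lie derivatives along $\h'$ vanish. We write $\Omega_B$ for real basic forms, $H_B^*$ for their cohomology, and $H_B^{p,q}$ for the $\bar\partial$-cohomology of complex basic forms.

Let $n=\dim V$, and let $a_1,\dots,a_m\in V$ be the images of the primitive generators of the rays of $\Delta$. The space $V$, the image of the lattice, the fan $\Sigma$ and the vectors $a_i$ constitute the \emph{marked fan} of $M$. Let $K$ be the simplicial complex of all $I\subset\{1,\dots,m\}$ that index the rays of a cone $\sigma_I\in\Sigma$. It contains $\emptyset$, and each of its facets (maximal members) has $n$ elements. For $I\in K$ put
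\[
I^\perp=\{u\in V^*\mid\langle u,a_i\rangle=0\text{ for all }i\in I\}.
\]
Let $X_I\subset X$ be the corresponding affine chart and $U_I=X_I/H$. Then $X_\emptyset=G^\C$ and $U_I\cap U_J=U_{I\cap J}$.

\subsection{\v Cech complexes}
A \emph{system} $A$ consists of vector spaces $A(I)$, $I\in K$, with compatible restriction maps $A(I)\to A(J)$ for $J\subset I$. Number the facets $I_1,\dots,I_l$. For nonempty $S\subset\{1,\dots,l\}$ put $I_S=\bigcap_{s\in S}I_s$. The \v Cech complex $C(A)$ has terms
\[
C^q(A)=\bigoplus_{|S|=q+1}A(I_S)
\]
and the usual differential $\delta$. For a system of nonnegatively graded complexes, $C(A)$ means the total complex, with differential $\delta+(-1)^qd$. For a system of differential graded algebras (DGAs), it is a DGA under the cup product
\[
(\alpha\beta)_{s_0\dots s_{q+q'}}=(-1)^{rq'}\alpha_{s_0\dots s_q}\,\beta_{s_q\dots s_{q+q'}},
\qquad \alpha\in C^q(A^r),\ \beta\in C^{q'}(A^{r'}).
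\]
We use two standard facts on double complexes; see \cite[\S\S8, 14]{BT}.
\begin{enumerate}
\item[(C1)] If a morphism $A\to A'$ is a quasi-isomorphism for every $I$, then so is $C(A)\to C(A')$.
\item[(C2)] If a complex $E$ maps compatibly to all $A(I)$, and $0\to E^r\to C^0(A^r)\to C^1(A^r)\to\cdots$ is exact for every $r$, then $E\to C(A)$ is a quasi-isomorphism.
\end{enumerate}
We also use the nerve theorem \cite[Theorem 10.6]{Bjorner}: if a finite simplicial complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

\section{Basic cohomology and \v Cech cohomology}\label{sec:cech}

\subsection{Local computations}
The first property of $\h$ gives $\h'\otimes\C=\h\oplus\h'$. Hence pull-back identifies basic forms on $U_J$ with forms on $X_J$ that are basic for the action of $\h'\otimes\C$. This identification preserves bidegrees.

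For $u\in V^*\subset\g^*$, let $\theta_u$ be the invariant holomorphic $1$-form on $G^\C$ whose value at the identity is the complex linear extension of $2\pi\ii\,u$. It is closed and basic.

\begin{lemma}\label{lem:slice}
Fix a facet $I$. For $J\subset I$ put
\[
W_J=\{w\in\C^I\mid w_i\ne0\text{ for }i\in I\setminus J\}.
\]
There are a closed subgroup $T\subset(S^1)^I$ and DGA isomorphisms $\Omega_B(U_J)\cong\Omega(W_J)^T$, compatible with restrictions and, after complexification, with bidegrees. The form $\theta_u$ corresponds to $\sum_{i\in I}\langle u,a_i\rangle\,dw_i/w_i$.
\end{lemma}

\begin{proof}
Complete the primitive generators indexed by $I$ to a basis of the lattice. Then $\g=\R^I\times\R^r$ and $X_J=W_J\times(\C^*)^r$. Since $(a_i)_{i\in I}$ is a basis of $V$, we have $\h'=\{(Bt,t)\mid t\in\R^r\}$ for a real matrix $B$. Write $e(t)=\exp(2\pi\ii\,t)$ coordinatewise. The map
\[
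W_J\times\C^r\to X_J,\qquad (w,t)\mapsto(e(Bt)w,\,e(t))
\]
is a covering with deck transformations $(w,t)\mapsto(e(-Bk)w,\,t+k)$, $k\in\Z^r$. The action of $\h'\otimes\C$ lifts to the translations of $\C^r$. So basic forms correspond to forms on $W_J$ invariant under $e(B\Z^r)$, or equivalently under its closure $T\subset(S^1)^I$. The correspondence is restriction to $W_J\times\{1\}$, which gives the remaining assertions.
\end{proof}

Let $L$ be the system of DGAs $L(J)=\ext J^\perp$, with zero differential and with inclusions as restriction maps. By Lemma \ref{lem:slice}, $\theta_u$ extends uniquely to $U_J$ when $u\in J^\perp$. Thus $u\mapsto\operatorname{Im}\theta_u$ defines a morphism from $L$ to the system of DGAs $\Omega_B\colon J\mapsto\Omega_B(U_J)$.

\begin{lemma}\label{lem:local}
For every $J\in K$, the map $L(J)\to\Omega_B(U_J)$ is a quasi-isomorphism, and $H_B^{p,q}(U_J)=0$ for $q>0$.
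\end{lemma}

\begin{proof}
Choose a facet $I\supset J$. Averaging over $T$ shows that the de Rham and Dolbeault cohomology of $T$-invariant forms inject into those of $W_J$. The algebra $H^*(W_J)$ is the exterior algebra on the classes of $\operatorname{Im}(dw_i/w_i)$, $i\in I\setminus J$. So the composite $L(J)\to H_B^*(U_J)\hookrightarrow H^*(W_J)$ is bijective, which proves the first assertion. The second holds because $W_J$ is a product of copies of $\C$ and $\C^*$, hence pseudoconvex, so that $H^{p,q}(W_J)=0$ for $q>0$ \cite[Corollary 4.2.6]{Hormander}.
\end{proof}

\subsection{Global computations}
Let $\OO^p(J)$ be the space of basic holomorphic $p$-forms on $U_J$.

\begin{proposition}\label{prop:cech}
There is an isomorphism of graded algebras $H_B^*(M)\cong H^*(C(L))$. Moreover, $H_B^{p,q}(M)\cong H^q(C(\OO^p))$.
\end{proposition}

\begin{proof}
Averaging over $G$ gives a $G$-invariant partition of unity $(\rho_s)$ subordinate to the cover $(U_{I_s})$. The $\rho_s$ are basic because $\h'\subset\g$. Hence the usual operator on alternating cochains, $(h\alpha)_{s_1\dots s_q}=\sum_s\rho_s\alpha_{ss_1\dots s_q}$, contracts the complex
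\[
0\to\Omega_B^r(M)\to C^0(\Omega_B^r)\to C^1(\Omega_B^r)\to\cdots.
\]
By (C2), (C1) and Lemma \ref{lem:local}, the DGA homomorphisms
\[
\Omega_B(M)\longrightarrow C(\Omega_B)\longleftarrow C(L)
\]
are quasi-isomorphisms. The same argument applies with $(\Omega_B^{p,*},\bar\partial)$ and $\OO^p$ in place of $\Omega_B$ and $L$.
\end{proof}

For $u\in V^*$ let $Z_u=\{i\mid\langle u,a_i\rangle=0\}$. Define a system of subspaces of $\ext^pV^*$ by
\[
L_u^p(I)=
\begin{cases}
\ext^p(I\cap Z_u)^\perp&\text{if $\langle u,a_i\rangle\ge0$ for all $i\in I$},\\
0&\text{otherwise}.
\end{cases}
\]
Then $L_0^p$ is the degree $p$ part $L^p$ of $L$. The systems with $u\ne0$ will be needed only in Section \ref{sec:Dolbeault}.

\begin{lemma}\label{lem:vanishing}
If $u\ne0$ or $q<p$, then $H^q(C(L_u^p))=0$.
\end{lemma}

\begin{proof}
The \v Cech differential enlarges $S$, so it does not increase $|I_S\cap Z_u|$. Filter $C(L_u^p)$ by this number. The associated graded complex is
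\begin{equation}\label{eq:graded}
\bigoplus_{J\in K,\ J\subset Z_u}\ext^pJ^\perp\otimes C^*(P_J,Q_J).
\end{equation}
Here $C^*(P_J,Q_J)$ is the relative simplicial cochain complex of
\begin{align*}
P_J&=\{S\mid J\subset I_S\},\\
Q_J&=\{S\in P_J\mid\langle u,a_i\rangle\le0\text{ for some }i\in I_S\setminus J\}.
\end{align*}
Indeed, $S\in P_J\setminus Q_J$ exactly when $u\ge0$ on $\sigma_{I_S}$ and $I_S\cap Z_u=J$. The filtration is finite, so it suffices to prove the vanishing for each summand of \eqref{eq:graded}.

The complex $P_J$ is the full simplex on the facets containing $J$, so it is contractible. To identify $Q_J$, put $\overline V=V/\operatorname{span}\sigma_J$ and $k=\dim\overline V=\dim J^\perp$. The images $\bar\sigma_I$ of the cones $\sigma_I$, $I\supset J$, form a complete simplicial fan in $\overline V$, and $u$ descends to $\overline V$. Choose a Euclidean norm and put
\[
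Y=\{v\in\overline V\mid |v|=1,\ \langle u,v\rangle\le0\}.
\]
The sets $Y\cap\bar\sigma_{I_s}$ with $I_s\supset J$ cover $Y$. Their intersection over $s\in S$ is $Y\cap\bar\sigma_{I_S}$. It is nonempty exactly when $S\in Q_J$. In that case it is the spherical section of a pointed convex polyhedral cone, hence contractible. Barycentric subdivision makes all these sets subcomplexes of a triangulation of $Y$. By the nerve theorem, $Q_J\simeq Y$.

If $u\ne0$, then $Y$ is a closed hemisphere, and $C^*(P_J,Q_J)$ is acyclic. If $u=0$, then $Y=S^{k-1}$ (empty for $k=0$), and $C^*(P_J,Q_J)$ has cohomology only in degree $k$. Since $\ext^pJ^\perp=0$ for $k<p$, the summand has no cohomology in degrees $q<p$.
\end{proof}

\section{The Danilov--Jurkiewicz type formula}\label{sec:DJ}

In $\R[x_1,\dots,x_m]$, with $\deg x_i=2$, consider the ideals
\[
\mathcal I=\Bigl\langle\prod_{i\in I}x_i\Bigm|I\notin K\Bigr\rangle,\qquad
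\mathcal J=\Bigl\langle\sum_{i=1}^m\langle u,a_i\rangle x_i\Bigm|u\in V^*\Bigr\rangle.
\]
Let $\R[K]=\R[x_1,\dots,x_m]/\mathcal I$. Its quotients $R(I)=\R[x_i\mid i\in I]$, $I\in K$, form a system $R$ whose restriction maps set variables equal to zero. Define the Koszul DGAs
\[
E_K=\ext V^*\otimes\R[K],\qquad E(I)=\ext V^*\otimes R(I),
\]
where $u\in V^*$ has degree $1$, $du=\sum_i\langle u,a_i\rangle x_i$ and $dx_i=0$. Then $L(I)$ is a sub-DGA of $E(I)$.

\begin{lemma}\label{lem:Koszul}
The DGA homomorphisms $C(L)\to C(E)\leftarrow E_K$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
For $I\in K$, choose $u_i\in V^*$ with $\langle u_i,a_j\rangle=\delta_{ij}$ for $i,j\in I$. Then
\[
E(I)=L(I)\otimes\bigotimes_{i\in I}\bigl(\ext[u_i]\otimes\R[x_i]\bigr),\qquad du_i=x_i.
\]
Each factor in parentheses has cohomology $\R$, in degree $0$. So (C1) applies to the first map.

The complex $0\to\R[K]\to C^0(R)\to C^1(R)\to\cdots$ is a direct sum over the nonzero monomials of $\R[K]$. A monomial with support $J\in K$ contributes the augmented cochain complex of the full simplex on the facets containing $J$, which is exact. After tensoring with $\ext V^*$, (C2) applies to the second map.
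\end{proof}

\begin{theorem}\label{thm:DJ}
Let $M$ be a compact connected complex manifold with a maximal action of a compact torus by biholomorphisms. The basic cohomology of its canonical foliation is
\[
H_B^*(M)\cong\R[x_1,\dots,x_m]/(\mathcal I+\mathcal J)
\]
as a graded algebra.
\end{theorem}

\begin{proof}
Proposition \ref{prop:cech} and Lemma \ref{lem:Koszul} give isomorphisms of graded algebras $H_B^*(M)\cong H^*(C(L))\cong H^*(E_K)$.

Assign weight $1$ to each $u\in V^*$ and to each $x_i$. The differentials and maps in Lemma \ref{lem:Koszul} preserve weight. In weight $p$ and total degree $p+q$, the complex $C(L)$ has the term $C^q(L^p)$, and $E_K$ has the term $\ext^{p-q}V^*\otimes\R[K]^{2q}$. The latter is zero for $q>p$. Together with Lemma \ref{lem:vanishing}, this gives
\begin{equation}\label{eq:diagonal}
H^q(C(L^p))=0\quad\text{for }p\ne q.
\end{equation}
Thus all the cohomology of $E_K$ lies in exterior degree $p-q=0$. That part is the algebra
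\[
\R[K]/d(V^*\otimes\R[K])=\R[x_1,\dots,x_m]/(\mathcal I+\mathcal J).\qedhere
\]
\end{proof}

\section{Basic Dolbeault cohomology}\label{sec:Dolbeault}

\begin{theorem}\label{thm:Dolbeault}
Let $M$ be as in Theorem \ref{thm:DJ}. Then $H_B^{p,q}(M)=0$ for $p\ne q$, and $H_B^{p,p}(M)$ is canonically isomorphic to $H_B^{2p}(M)\otimes\C$.
\end{theorem}

We expand holomorphic forms in Laurent series. Let $\Xi$ be the set of $u\in V^*\subset\g^*$ that are integral on the lattice, and let $z^u$ be the character of $G^\C$ given by $u\in\Xi$. Regard elements of $\ext^pV^*\otimes\C$ as invariant forms on $G^\C$ through $u\mapsto\theta_u$. Fix norms on $V^*$ and $\ext^pV^*\otimes\C$.

\begin{lemma}\label{lem:Laurent}
The space $\OO^p(J)$ consists of the series $\sum_{u\in\Xi}z^u\omega_u$ with $\omega_u\in L_u^p(J)\otimes\C$ and
\begin{equation}\label{eq:convergence}
\sum_{u\in\Xi}|\omega_u|\,e^{t|u|}<\infty\quad\text{for all }t>0.
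\end{equation}
\end{lemma}

\begin{proof}
A holomorphic $p$-form on $G^\C$ has a unique Laurent expansion with invariant forms as coefficients. By uniqueness, it is basic exactly when each term is basic. A nonzero term $z^u\omega_u$ is basic exactly when $u\in\Xi$ and $\omega_u\in\ext^pV^*\otimes\C$. Condition \eqref{eq:convergence} expresses absolute convergence on all of $G^\C$. This proves the case $J=\emptyset$.

In general, choose a facet $I\supset J$. By Lemma \ref{lem:slice}, a form in $\OO^p(\emptyset)$ extends to $U_J$ exactly when the corresponding form on $W_\emptyset$ extends to $W_J$; such an extension is $T$-invariant by continuity. On $W_\emptyset$ the series reads
\[
\sum_{u\in\Xi}\ \sum_{A\subset I,\ |A|=p}c_{u,A}\prod_{i\in I}w_i^{\langle u,a_i\rangle}\bigwedge_{i\in A}\frac{dw_i}{w_i},
\]
where the $c_{u,A}$ are the coordinates of $\omega_u$ with respect to the basis dual to $(a_i)_{i\in I}$. Distinct $u$ give distinct monomials. So the form extends exactly when, whenever $c_{u,A}\ne0$, we have $\langle u,a_i\rangle\ge0$ for all $i\in J$ and $A\cap J\cap Z_u=\emptyset$. This says that $\omega_u\in L_u^p(J)\otimes\C$.
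\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dolbeault}]
By Lemma \ref{lem:Laurent}, $C(\OO^p)=(C(L^p)\otimes\C)\oplus D$. Here $D$ is the complex of families of cochains $\omega_u\in C(L_u^p)\otimes\C$, $u\in\Xi\setminus\{0\}$, that satisfy \eqref{eq:convergence}.

For $u\ne0$, the finite dimensional complex $C(L_u^p)$ is acyclic by Lemma \ref{lem:vanishing}. It depends only on the signs of the numbers $\langle u,a_i\rangle$, so only finitely many different complexes occur. Choose a contracting homotopy for each. These homotopies have a common bound, so applying them termwise preserves \eqref{eq:convergence} and contracts $D$. Proposition \ref{prop:cech} now gives
\[
H_B^{p,q}(M)\cong H^q(C(L^p))\otimes\C,
\]
which is zero for $p\ne q$ by \eqref{eq:diagonal}.

Finally, filter $\Omega_B(M)\otimes\C$ by holomorphic degree. The first page $H_B^{p,q}(M)$ of the resulting spectral sequence lies on the diagonal. Hence all its differentials vanish, and $H_B^{2p}(M)\otimes\C\cong H_B^{p,p}(M)$ canonically.
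\end{proof}

\begin{remark}
The last isomorphism sends the de Rham class of a closed basic $(p,p)$-form to its Dolbeault class. In the transverse K\"ahler case it is therefore the identification by the Hodge decomposition that is used in \cite[Theorem 8.1]{Ishida-towards}.
\end{remark}

\section{A remark on the classification by marked fans}\label{sec:remark}

In \cite[Definition 3.1]{Ishida-towards}, two manifolds $(M_1,G_1)$ and $(M_2,G_2)$ of our class are called \emph{equivalent} if there is a third one $(M_0,G_0)$ with the following data for $j=1,2$: a homomorphism $\alpha_j\colon G_0\to G_j$ with connected kernel, and an $\alpha_j$-equivariant holomorphic map $f_j\colon M_0\to M_j$ that is a principal $\ker\alpha_j$-bundle. (We omit base points.) Theorem 4.3 there asserts that two manifolds are equivalent if and only if their marked fans are isomorphic. The ``if'' part is false.

\begin{example}
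For $s>0$ define $\varphi_s\colon\R^3\to\C^2$ by
\[
\varphi_s(t)=st_3\,(1,\sqrt3)+2\pi\ii\,(t_1,\ t_2+\sqrt2\,t_3).
\]
Let $\gamma_s$ be the diagonal matrix $\exp\varphi_s(0,0,1)$, and let $N_s$ be the Hopf surface $(\C^2\setminus\{0\})/\langle\gamma_s\rangle$. The torus $\R^3/\Z^3$ acts maximally on $N_s$ through the diagonal matrices $\exp\varphi_s(t)$. The largest complex subspace of $\varphi_s(\R^3)$ is $\C\,(1,\sqrt3)$, so
\[
\h'=\{t\in\R^3\mid t_2+\sqrt2\,t_3=\sqrt3\,t_1\}.
\]
The rays of $\Delta$ are generated by $(1,0,0)$ and $(0,1,0)$. Thus the marked fan does not depend on $s$.

Suppose that $M_1=N_s$ and $M_2=N_{s'}$ are equivalent. The orbits of $\ker\alpha_1$ are the fibers of $f_1$, so their tangent spaces are complex. Apply $df_2$ at a point over $[1,1]$. We find that $\varphi_{s'}$ maps the Lie algebra of the subtorus $\alpha_2(\ker\alpha_1)$ to a complex subspace. This Lie algebra therefore lies in $\h'$. Since $\h'\cap\Z^3=0$, the subtorus is trivial. By symmetry $\ker\alpha_1=\ker\alpha_2$, so $N_s$ and $N_{s'}$ are biholomorphic.

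A biholomorphism lifts to $\C^2\setminus\{0\}$ and extends, by Hartogs' theorem, to an automorphism of $\C^2$ fixing $0$. It conjugates $\gamma_s$ to $\gamma_{s'}^{\pm1}$. Comparing Jacobians at $0$, and using $|\det\gamma_s|=e^{(1+\sqrt3)s}$, we get $s=s'$. So the surfaces $N_s$ have the same marked fan and are pairwise inequivalent.
\end{example}

In this example, the space $\h_0$ constructed in the proof of \cite[Theorem 4.3]{Ishida-towards} is not a complex subspace when $s\ne s'$. The cohomological results of that paper use only the other implication and are not affected.

\end{document}
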